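# Thermal line shape of the quasi-particle in non-integrable gapped spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-temperature form of the quasi-particle peak in the dynamical structure factor for a class of gapped, generically non-integrable, quantum spin chains. The class contains the Ising chain in a strong tilted field and the Heisenberg ladder with strong rungs. At fixed momentum, the peak converges to a Lorentzian whose width and shift are given by the two-body scattering matrix. Near the bottom of the band, it converges to the universal profile predicted by the semiclassical theory of Sachdev, Young and Damle. The Hamiltonian is kept fixed, and the thermodynamic limit is taken before the temperature tends to zero.

## 1 Introduction

At zero temperature, the dynamical structure factor of a gapped spin chain typically contains a Dirac mass carried by the dispersion curve of a quasi-particle. At a temperature $T>0$ this line broadens, as is observed in neutron scattering. For models equivalent to free fermions, real-time thermal correlators can be written as Fredholm determinants and analysed by Riemann–Hilbert methods [1, 2, 3]. No such representation is known for a generic chain.

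Sachdev and Young [4] proposed that, when $T$ is much smaller than the gap $\Delta$, the thermal excitations behave as a classical gas whose collisions contribute scattering amplitudes. For Ising chains, integrable or not, this predicts a line width of order $Te^{-\Delta/T}$. Damle and Sachdev [5] extended the theory to triplet excitations, with the two-leg ladder as their lattice example. They claimed that the resulting broadening is asymptotically exact, and noted that this had not been proved. Rapp and Zaránd [6] later evaluated the classical model in closed form and found an algebraic tail whenever the band is degenerate; see also [7].

A second line of work resums the first terms of a low-temperature expansion. It was developed by Essler and Konik [8] for integrable field theories and applied to dimerized chains and ladders in [9, 10]. Bajnok and Janik [11] recently proposed a description of thermal decay rates in integrable field theories. These approaches do not control the neglected terms. On the rigorous side, quasi-particles and their scattering states have been constructed at zero temperature [12, 13]. To our knowledge, the thermal line shape has not been derived for any non-integrable chain. The difficulty is that it depends on the dynamics at times of order $e^{\Delta/T}$, where the effect of the thermal gas is no longer small.

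We solve this problem for chains with a weak, but fixed, coupling between neighbouring sites. There are two results. The first gives the lifetime and the energy shift of a moving quasi-particle in terms of the exact two-body scattering matrix. The second proves the universal line shape of [4, 5, 6] at the bottom of the band, for any degeneracy.

Section 2 states the assumptions and the results. In section 3 we transform the Hamiltonian so that its sectors with at most two particles become invariant, and in section 4 we solve the two-body problem. Section 5 approximates the Gibbs state by a gas of wave packets, whose evolution is computed in section 6. The theorems are proved in section 7. Appendix A contains the cluster expansion estimates, and appendix B checks our hypothesis for the ladder.

## 2 Assumptions and main results

### 2.1 The assumptions

Each site carries the space $\mathbb C|0\rangle\oplus\mathbb C^q$, with $q\ge1$. We call $\mathbb C^q$ the flavour space and denote its canonical basis by $|1\rangle,\dots,|q\rangle$. On the ring $\mathbb Z_L$ we consider
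$$H=N+\lambda\sum_xV_{x,x+1},\qquad N=\sum_xn_x,\qquad n_x=1-|0\rangle\langle0|_x ,$$
where $V$ is a self-adjoint two-site operator. We assume the following.

- There is a group $\mathcal G$ of unitary matrices, irreducible on $\mathbb C^q$, such that $V$ commutes with $(1\oplus g)^{\otimes2}$ for all $g\in\mathcal G$. For $q=1$ this is no restriction.
- The hopping amplitude does not vanish: $\langle0,1|V|1,0\rangle=-\gamma e^{i\alpha}$ with $\gamma>0$.
- A number $\delta\in(0,1)$ is given, and $0<\lambda\le\lambda_0(V,\delta)$ with $\lambda_0$ small enough.

The operator $V$ need not conserve $N$, and $\lambda$ does not depend on $\beta=1/T$.

Let $A$ be any local observable, $A_x$ its translates, and $\langle\,\cdot\,;\,\cdot\,\rangle_\beta$ the connected correlation in the Gibbs state of the infinite chain. The structure factor is the positive measure $\mathcal S_\beta(k,d\omega)$ defined by
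$$G_\beta(k,t)=\sum_{x\in\mathbb Z}e^{-ikx}\langle A_x^*(t);A_0\rangle_\beta=\int e^{-i\omega t}\,\mathcal S_\beta(k,d\omega).$$

### 2.2 The results

The statements involve zero-temperature data, which are constructed in sections 3 and 4.

The lowest excited states form a $q$-fold degenerate band with a smooth dispersion $\epsilon(k)$. It has a unique minimum $\Delta$, at a point $k_0=\alpha+O(\lambda)$. We set
$$v=\epsilon',\qquad \frac1m=\epsilon''(k_0)>0,\qquad \rho=q\int_{-\pi}^{\pi}\frac{dp}{2\pi}\,e^{-\beta\epsilon(p)} .$$
We write $Z_A(k)$ for the weight of the Dirac mass at $\omega=\epsilon(k)$ at zero temperature.

Two particles with momenta $k>p$ and flavour state $\zeta\in\mathbb C^q\otimes\mathbb C^q$ have a stationary wave function that behaves as
$$e^{ikx+ipy}\,\zeta+e^{ipx+iky}\,\mathsf S(k,p)\zeta\qquad\text{when } y-x\to+\infty .$$
The matrix $\mathsf S(k,p)$ is unitary. We denote by $\mathsf P$ the exchange of the two tensor factors. The chain is called *non-resonant* if the two-particle equation at $k=p=k_0$ has no non-zero bounded solution.

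Finally, for $\Re z\ge0$, let $\mathcal C_z$ be the probability measure such that $\int e^{-is\omega}\mathcal C_z(d\omega)=e^{-sz}$ for $s\ge0$. It is the Lorentzian with centre $\Im z$ and half-width $\Re z$.

**Theorem 2.1.** *Let $0<|k-k_0|\le\pi-\delta$, and set*
$$\mathfrak s(k)=q^{-2}\operatorname{tr}\big[\mathsf P\,\mathsf S\big(\max(k,k_0),\min(k,k_0)\big)\big],\qquad z(k)=|v(k)|\,\big(1-\mathfrak s(k)\big).$$
*Then, for every continuous compactly supported $F$,*
$$\lim_{\beta\to\infty}\int F\Big(\frac{\omega-\epsilon(k)}{\rho}\Big)\,\mathcal S_\beta(k,d\omega)=Z_A(k)\int F\,d\mathcal C_{z(k)} .$$

**Theorem 2.2.** *Assume that the chain is non-resonant. Fix $\xi\in\mathbb R$ and set*
$$k=k_0+\xi\sqrt{m/\beta},\qquad \Gamma=\frac{q\,e^{-\beta\Delta}}{\sqrt{2\pi}\,\beta},\qquad a(\xi)=\int_{\mathbb R}|\xi-y|\,e^{-y^2/2}\frac{dy}{\sqrt{2\pi}} .$$
*Then, for every continuous compactly supported $F$,*
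$$\lim_{\beta\to\infty}\int F\Big(\frac{\omega-\epsilon(k)}{\Gamma}\Big)\,\mathcal S_\beta(k,d\omega)=Z_A(k_0)\int F\,d\nu_{q,\xi},$$
*where $\nu_{1,\xi}=\mathcal C_{2a(\xi)}$ and, for $q\ge2$,*
$$\nu_{q,\xi}=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,\frac{q^2-1}{q^2+2q\cos\theta+1}\;\mathcal C_{a(\xi)(1-\cos\theta)-i\xi\sin\theta}. \tag{2.1}$$

In both theorems the limit carries the whole weight of the zero-temperature line.

For $q=1$ and $\xi=0$ the half-width is $\frac2\pi Te^{-\Delta/T}$, which is the rate predicted in [4]. For $q\ge2$, the Fourier transform of (2.1) is the relaxation function of [6]. At $\xi=0$ it decays as $\frac{q-1}{q+1}(2\pi a(0)s)^{-1/2}$, so the line is not Lorentzian.

### 2.3 Notations

- $\Omega=\bigotimes_x|0\rangle$ is the empty state, and $\Pi_j$ is the projection on $N=j$.
- A vector is *supported* in a set of sites if all the other sites are empty.
- $O(r^{-\infty})$ means $O(r^{-j})$ for every $j$.
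- In sections 3 and 4, constants are uniform in $\lambda$ unless stated otherwise. Afterwards they may depend on $\lambda$. They never depend on $L$ or $\beta$.
- The *contact matrix* $\mathsf V$ acts on $\mathbb C^q\otimes\mathbb C^q$. It is the compression of $V$ to this space, plus the scalar $\langle0,0|V|0,0\rangle-\langle1,0|V|1,0\rangle-\langle0,1|V|0,1\rangle$.

### 2.4 Some remarks

- The chain is non-resonant whenever $2\gamma+\mathsf V$ is invertible. The width $\Re z(k)$ is strictly positive whenever $\dim\ker(2\gamma+\mathsf V)<q(q+1)/2$. Both facts are proved in section 4.

- The Ising chain in a tilted field has $q=1$, $n=(1-\sigma^z)/2$ and $V=-\sigma^\vartheta\otimes\sigma^\vartheta$, with $\sigma^\vartheta=\sin\vartheta\,\sigma^x+\cos\vartheta\,\sigma^z$. For $0<\vartheta<\pi/2$ it has no non-trivial local conserved quantity [14]. Here $\gamma=\sin^2\vartheta$ and $\mathsf V=-4\cos^2\vartheta$. Theorem 2.1 thus holds for all these angles, and theorem 2.2 holds when $\tan^2\vartheta\ne2$.

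- The spin-$\frac12$ Heisenberg ladder with rung coupling $1$ and leg coupling $\lambda$ has $q=3$. Its matrix $2\gamma+\mathsf V$ has a one-dimensional kernel. We show in appendix B that the ladder is nevertheless non-resonant, so both theorems apply to it.

- The semiclassical theory is expected to hold for generic gapped chains. Our proof needs a small $\lambda$, and it does not cover, for instance, the spin-one Heisenberg chain. The parameter $\delta$ excludes the top of the band, where collisions may change the momenta.

## 3 Transformation of the Hamiltonian

### 3.1 Almost local operators

Let $O=(O^L)$ be a bounded family of operators, with $O^L$ acting on $\mathbb Z_L$. We call it *almost local* if there are $L$-independent operators $O_{(r)}$, acting on $[-r,r]$, such that
$$\sup_{L>4r}\|O^L-O_{(r)}\|=O(r^{-\infty}).$$
The $O_{(r)}$ then converge to an observable of the infinite chain. An estimate on an almost local operator refers to its norm and to all the constants in this bound.

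We use two standard consequences of the Lieb–Robinson bounds [15, 16, 17].

**(L1)** For local $A$, the operator $e^{itH}Ae^{-itH}$ lies within $Ce^{C|t|-r}$ of an operator that acts on $[-r,r]$ and does not depend on $L>4r$. If $O$ is almost local, so is $e^{itH}Oe^{-itH}$, with constants polynomial in $t$.

**(L2)** Let $D(\mu)$, $0\le\mu\le1$, be a continuous family of self-adjoint almost local operators. Almost locality is preserved by the commutator with $\sum_xD_x(\mu)$. It is also preserved under conjugation by the unitary flow generated by this sum, and by its inverse.

By (L1), $F(\operatorname{ad}H)$ preserves almost locality whenever $F$ is the Fourier transform of a bounded, rapidly decaying function.

### 3.2 The normal form

Let $\mathcal V=\sum_xV_{x,x+1}$, and let $\mathcal V_j$ be the part of $\mathcal V$ that raises $N$ by $j$. Let $E_L$ be the ground state energy of $H$.

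**Proposition 3.1.** *There is a unitary $U$, commuting with the translations and with $\mathcal G$, such that conjugation by $U^{\pm1}$ preserves almost locality and*
$$\widetilde H:=U^*HU-E_L=N+\lambda\sum_xW_x .$$
*The operator $W$ is self-adjoint, almost local and $\mathcal G$-invariant. Moreover:*

1. *$W\Omega=0$, and $W$ commutes with $\Pi_1$ and $\Pi_2$;*
2. *$0.9\,N\le\widetilde H\le1.1\,N$;*
3. *$W=W^{(0)}+\lambda W^{(1)}+O(\lambda^2)$, where, up to additive constants,*
$$\sum_xW^{(0)}_x=\mathcal V_0,\qquad \sum_xW_x^{(1)}=[\mathcal V_1,\mathcal V_{-1}]+\tfrac12[\mathcal V_2,\mathcal V_{-2}].$$

*Proof —* We use the quasi-adiabatic flow of Hastings and Wen [18], together with a continuity argument as in Bravyi and Hastings [19].

Take a smooth, real, even function $g$, supported in $(-\frac14,\frac14)$ and equal to $1$ near $0$. The function $d(\omega)=i(1-g(\omega))/\omega$ is the Fourier transform of a bounded, rapidly decaying real function. Put $H_\mu=N+\mu\mathcal V$ and define
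$$U'(\mu)=i\big[d(\operatorname{ad}H_\mu)\mathcal V\big]U(\mu),\qquad U(0)=1,\qquad U=U(\lambda).$$
Since $1+i\omega d(\omega)=g(\omega)$,
$$\partial_\mu\big(U(\mu)^*H_\mu U(\mu)\big)=\sum_xU(\mu)^*\big[g(\operatorname{ad}H_\mu)V_{x,x+1}\big]U(\mu). \tag{3.1}$$
Let $W_x$ be the mean over $\mu\in[0,\lambda]$ of the $x$-th term, minus its expectation in $\Omega$. By (L1), (L2) and Duhamel's formula, this term and its first two $\mu$-derivatives are almost local. No spectral information has been used so far.

At $\mu=0$, the three lowest groups of eigenvalues of $H_\mu$ are located at $0$, $1$ and $2$. Suppose that, for all $\mu\le\lambda$, they are separated from each other and from the remaining spectrum by at least $\frac14$. Because of the support of $g$, each term in (3.1) then commutes with the three corresponding spectral projections of $U(\mu)^*H_\mu U(\mu)$. These projections are therefore constant, and equal to $\Pi_0,\Pi_1,\Pi_2$. This gives (1).

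Let $\mathbb E_r$ be the partial expectation in the empty state outside $[x-r,x+r]$, with $\mathbb E_{-1}=0$. For $I=[x-r,x+r]$, put $W_I=(\mathbb E_r-\mathbb E_{r-1})W_x$. Then $W_I$ is self-adjoint, acts on $I$, and
$$\sum_xW_x=\sum_IW_I,\qquad W_I\Omega=0,\qquad\|W_I\|=O(|I|^{-\infty}). \tag{3.2}$$
It follows that
$$\pm W_I\le\|W_I\|\sum_{y\in I}n_y . \tag{3.3}$$
Summing over $I$ gives $\pm\sum_xW_x\le CN$, and hence (2) if $\lambda_0$ is small.

By the min–max principle, the three groups and the remaining spectrum then lie in $\{0\}$, $[0.9,1.1]$, $[1.8,2.2]$ and $[2.7,\infty)$. The separations are thus at least $\frac12$. By continuity in $\mu$, our supposition holds up to $\lambda_0$, for every $L$.

The expansion (3) exists by Taylor's formula. To identify its coefficients, write $U=\exp(\lambda S_1+\lambda^2S_2+\cdots)$ at fixed $L$, where $S_1=-\sum_{j\ne0}\mathcal V_j/j$. The first order of $U^*HU$ is $\mathcal V+[N,S_1]=\mathcal V_0$. The second order is
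$$[N,S_2]+[\mathcal V,S_1]+\tfrac12[[N,S_1],S_1].$$
It commutes with $N$, since at fixed $L$ and for $\lambda\to0$ the preceding argument applies to every $\Pi_j$. Extracting its $N$-conserving part gives the stated expression. ∎

### 3.3 The one- and two-particle sectors

The operators $W_I$ on the ring differ by $O(L^{-\infty})$ from those of the infinite chain. Let $h_1$ and $h_2$ be the restrictions of $\widetilde H$ to one and two particles on the infinite chain.

By Schur's lemma, $h_1$ is the convolution with a scalar kernel $\hat\epsilon(d)=O(|d|^{-\infty})$. Its symbol is
$$\epsilon(k)=\sum_d\hat\epsilon(d)e^{-ikd}=\mathrm{const}-2\lambda\gamma\cos(k-\alpha)+O(\lambda^2),$$
and the remainder is $O(\lambda^2)$ in every $C^j$ norm. So $\epsilon$ has a unique, non-degenerate minimum, and we may assume $|k_0-\alpha|\le\delta/8$. On the ring, the one-particle energies are $\epsilon(p)+O(L^{-\infty})$ with $p\in\frac{2\pi}L\mathbb Z$. The weight of the zero-temperature line is the continuous function
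$$Z_A(k)=\sum_{a=1}^q\Big|\sum_xe^{-ikx}\langle x,a|\,U^*AU\,\Omega\rangle\Big|^2 ,$$
where $|x,a\rangle$ is the state with a single particle, of flavour $a$, at $x$.

A two-particle vector is a function $\Phi(x,y)\in\mathbb C^q\otimes\mathbb C^q$ on $x<y$, with the flavours listed from left to right. We claim that the kernel of $h_2$ is
$$\hat\epsilon(x-x')\,\delta_{yy'}+\delta_{xx'}\,\hat\epsilon(y-y')+w(x,y;x',y'), \tag{3.4}$$
where $w$ decays faster than any power of the diameter of $\{x,y,x',y'\}$.

Indeed, suppose that $I$ does not contain all four points. A matrix element of $W_I$ can then be non-zero only if one particle stays unchanged outside $I$, in which case it is a one-particle matrix element. Hence only the intervals containing all four points contribute to $w$, and the claim follows from (3.2).

To first order in $\lambda$, the kernel $w$ is the multiplication by $\lambda\mathsf V\,\mathbf 1_{y=x+1}$.

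## 4 The two-body problem

We work in the compact set
$$\mathcal K=\{(k,p):\ |k+p-2\alpha|\le\pi-\delta/2,\ \ |k-p|\le\pi\},$$
and write $k=P+\kappa$, $p=P-\kappa$ and $E=\epsilon(k)+\epsilon(p)$.

**Proposition 4.1.** *Let $(k,p)\in\mathcal K$ with $k>p$. Then $v(k)>v(p)$, and the equation $(h_2-E)\Phi=0$ has a matrix solution*
$$e^{ikx+ipy}+e^{ipx+iky}\,\mathsf S(k,p)+e^{iP(x+y)}\chi(y-x),\qquad\|\chi(r)\|\le C/r, \tag{4.1}$$
*with $C$ independent of $(k,p)$. The matrix $\mathsf S$ is unitary, continuous in $(k,p)$ and $\mathcal G$-invariant. If the chain is non-resonant, then, near $(k_0,k_0)$ and at fixed $\lambda$,*
$$\mathsf S(k,p)=-1+O(k-p). \tag{4.2}$$

*Proof —* Let $h_P$ be the operator induced by $h_2$ on the functions $e^{iP(x+y)}\psi(y-x)$. By (3.4), it is the Toeplitz operator on $r\ge1$ with symbol $E_P(\theta)=\epsilon(P+\theta)+\epsilon(P-\theta)$, plus a kernel that is $O((r+r')^{-\infty})$.

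The symbol is smooth and even. Dividing its cosine series term by term, we get
$$E_P(\theta)-E=\lambda\,(2\cos\kappa-2\cos\theta)\,\big(c+\lambda b(\theta)\big),\qquad c=2\gamma\cos(P-\alpha).$$
Here $c\ge2\gamma\sin(\delta/4)$, and $b$ is bounded in every $C^j$ norm. In particular,
$$v(k)-v(p)=E_P'(\kappa)=2\lambda\sin\kappa\,\big(c+\lambda b(\kappa)\big)>0 .$$

*The regular solution.* We now allow $\kappa=0$. Set $\psi(0)=0$ and
$$f(r)=2\cos\kappa\,\psi(r)-\psi(r+1)-\psi(r-1),\qquad r\ge1 .$$
Let $\varsigma(r)=\sin(\kappa r)/\sin\kappa$, so that $|\varsigma(r)|\le|r|$. Then
$$\psi(r)=\varsigma(r)\psi(1)-\sum_{r'<r}\varsigma(r-r')f(r'). \tag{4.3}$$
The equation $(h_P-E)\psi=0$ becomes
$$c\,f=-\mathbf 1_{r=1}\mathsf V\psi(1)-\lambda\,\big(T_bf+Q\psi\big). \tag{4.4}$$
Here $T_b$ is the Toeplitz operator with symbol $b$. The kernel $Q(r,r')=O((r+r')^{-\infty})$ collects the higher orders of $w$ and the boundary term in the product of the two Toeplitz operators.

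Take $\psi(1)$ to be the identity matrix and insert (4.3) in (4.4). For small $\lambda_0$, this is a contraction equation for $f$ in the norm $\sum_rr^2\|f(r)\|$, uniformly on $\mathcal K$. Its solution is continuous in $(k,p)$, is $\mathcal G$-invariant, and satisfies $f=-\mathbf 1_{r=1}\mathsf V/c+O(\lambda)$. Define
$$J_0=1-\sum_r\cos(\kappa r)f(r),\qquad J_1=\sum_r\varsigma(r)f(r),\qquad J_\pm=J_0\pm i\sin\kappa\,J_1 .$$
Extending the sum in (4.3) to all $r'$ gives
$$\psi(r)=\varsigma(r)J_0+\cos(\kappa r)J_1+O(1/r), \tag{4.5}$$
and therefore
$$2i\sin\kappa\;\psi(r)=e^{i\kappa r}J_+-e^{-i\kappa r}J_-+O(\sin\kappa/r). \tag{4.6}$$
We also have
$$J_0=1+\cos\kappa\,\mathsf V/c+O(\lambda),\qquad J_1=-\mathsf V/c+O(\lambda). \tag{4.7}$$

*Conservation of flux.* Let $\kappa>0$ and $\zeta\in\mathbb C^q\otimes\mathbb C^q$. Let $\eta$ be a smooth real cut-off, equal to $1$ near $0$, and put $\eta_R(r)=\eta(r/R)$. Self-adjointness gives $\langle\psi\zeta,[h_P,\eta_R]\psi\zeta\rangle=0$.

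We insert (4.6), expand $\eta_R$ to first order, and let $R\to\infty$. The remainders and the terms containing $e^{\pm2i\kappa r}$ disappear, and we are left with
$$E_P'(\kappa)\big(|J_+\zeta|^2-|J_-\zeta|^2\big)=0 .$$
By (4.7), $J_0+\cos\kappa\,J_1=1+O(\lambda)$. Together with the parallelogram identity, this yields
$$|J_\pm\zeta|^2=|J_0\zeta|^2+\sin^2\!\kappa\,|J_1\zeta|^2\ge\tfrac18\sin^2\!\kappa\,|\zeta|^2 .$$
Thus $\mathsf S=-J_+J_-^{-1}$ is unitary, and $\sin\kappa\,J_-^{-1}$ is uniformly bounded. Multiplying (4.6) on the right by $-J_-^{-1}$ proves (4.1).

*The threshold.* At $k=p=k_0$, formula (4.5) reads $\psi(r)=rJ_0+O(1)$. In the non-resonant case $J_0$ is therefore invertible at this point, and so $J_-^{-1}$ is bounded near it. Then (4.2) follows from $\mathsf S+1=-2i\sin\kappa\,J_1J_-^{-1}$. ∎

Conversely, *if $J_0$ is invertible at $(k_0,k_0)$, the chain is non-resonant.* Indeed, for a bounded solution, $f$ is bounded and $(c+\lambda T_b)f$ decays rapidly. The Neumann series for $(c+\lambda T_b)^{-1}$ converges both in $\ell^\infty$ and in the weighted norm above, so $f$ has finite weighted norm. By uniqueness in (4.4), the solution has the form $\psi\zeta$. Boundedness then forces $J_0\zeta=0$, hence $\zeta=0$.

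We can now justify the first remark of section 2.4. When one of the two momenta is $k_0$, (4.7) gives $J_0=1+\mathsf V/(2\gamma)+O(\lambda)$. This proves the criterion for non-resonance. Next, $\Re z(k)=0$ forces $\mathsf S=\mathsf P$. Since $1-\mathsf S=2J_0J_-^{-1}$, the kernel of $J_0$ would then have dimension $q(q+1)/2$. This proves the criterion for a positive width.

## 5 Approximation of the Gibbs state

From now on $\lambda$ is fixed and $\beta\to\infty$. We tie the length of the ring to the temperature by setting
$$B=\big\lfloor(\beta/\rho)^{1/10}\big\rfloor,\qquad\ell=B^9,\qquad L=B^{10}.$$
By Laplace's method,
$$\rho\sim q\sqrt{\frac{m}{2\pi\beta}}\;e^{-\beta\Delta}=\Gamma\sqrt{m\beta},\qquad 0.9\le\Delta\le1.1 . \tag{5.1}$$
So $B$ is exponentially large in $\beta$, whereas the ring contains only about $\rho L\sim\beta$ particles. Let $\varpi$ be the Gibbs state of $\widetilde H$ on this ring.

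We cut the ring into $B$ boxes of length $\ell$ and define a product state $\sigma$ over the boxes. Put
$$\mathfrak z=q\sum_{p\in\frac{2\pi}\ell\mathbb Z_\ell}e^{-\beta\epsilon(p)}=\rho\ell\,\big(1+O(\beta/\ell)\big)=O(\beta/B).$$
A box is empty with probability $1/(1+\mathfrak z)$. With probability $e^{-\beta\epsilon(p)}/(1+\mathfrak z)$, it contains one particle of flavour $a$ with wave function $\ell^{-1/2}e^{ipx}$. These box states are orthonormal.

**Proposition 5.1.** *Let $M=1+\widetilde H$. There is $c_1>0$ such that, for large $\beta$, one has $\varpi(M)\le2\beta^2$ and, for every operator $\mathcal T$,*
$$|\varpi(\mathcal T)-\sigma(\mathcal T)|\le e^{-c_1\beta}\,\|M^{-1/2}\,\mathcal T\,M^{-1/2}\| .$$

*Proof —* In this proof, $\simeq$ means equality up to an error exponentially small in $\beta$. Let $\mathcal Z_L(\beta)=\operatorname{tr}e^{-\beta\widetilde H}$.

Dividing (A.3) by $\beta$ and letting $\beta\to\infty$ compares the ground state energies per site of two rings. Hence (A.3) also holds for $\mathcal Z_L$, and
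$$\log\mathcal Z_L\simeq(L/B)\log\mathcal Z_B .$$
On the ring of length $B$, the sectors $N\ge2$ contribute at most $\sum_{n\ge2}(qBe^{-0.9\beta})^n$, by proposition 3.1. The one-particle sector gives a Riemann sum. Thus
$$\mathcal Z_B=1+\rho B\,\big(1+O(\beta/B)\big)+O(B^2e^{-1.8\beta}).$$
Since $LBe^{-1.8\beta}\simeq0$, we obtain $\log\mathcal Z_L(\beta)\simeq\rho L$. The same computation at $\beta-1$, on the same two rings, gives $\log\mathcal Z_L(\beta-1)=O(\beta)$. Therefore
$$\varpi(e^M)\le e^{C\beta}. \tag{5.2}$$

We next compute the energy of $\sigma$. At most $jB$ intervals of length $j$ fail to be contained in a box. By (3.3), the corresponding terms $W_I$ contribute $O(B\mathfrak z/\ell)=O(\beta/\ell)$ in total. By the same count, a box occupied with momentum $p$ contributes
$$\sum_d\hat\epsilon(d)e^{-ipd}\,(1-|d|/\ell)_++O(1/\ell)=\epsilon(p)+O(1/\ell).$$
The entropy of $\sigma$ is that of its classical weights. So the relative entropy satisfies
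$$\operatorname{Ent}(\sigma|\varpi)\simeq\log\mathcal Z_L-B\log(1+\mathfrak z)\simeq0 .$$
Pinsker's inequality gives $\|\sigma-\varpi\|_1\simeq0$.

It remains to insert the weight $M$. Let $\Pi$ be the spectral projection on $M>\beta^2$, and let $\tau$ be either $\sigma$ or $\varpi$. The Gibbs variational inequality and (5.2) give
$$\tfrac12\,\tau(M\Pi)\le\operatorname{Ent}(\tau|\varpi)+\log\varpi\big(e^{M\Pi/2}\big)\le\operatorname{Ent}(\tau|\varpi)+e^{C\beta-\beta^2/2}\simeq0 .$$
In particular $\tau(M)\le2\beta^2$. We split
$$\mathcal T=(1-\Pi)\mathcal T(1-\Pi)+\Pi\mathcal T+(1-\Pi)\mathcal T\Pi$$
and apply the Cauchy–Schwarz inequality to the last two terms. This bounds $|\varpi(\mathcal T)-\sigma(\mathcal T)|$ by $\|M^{-1/2}\mathcal TM^{-1/2}\|$ times
$$\beta^2\|\sigma-\varpi\|_1+2\sum_\tau\sqrt{\tau(M)\,\tau(M\Pi)}\simeq0 .\qquad∎$$

## 6 Evolution of the wave packets

Take a smooth function $\varphi:\mathbb R\to[0,\ell^{-1/2}]$, supported in $[0,\ell-1]$ and equal to $\ell^{-1/2}$ on $[B^7,\ell-B^7]$, with
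$$|\varphi^{(j)}|\le C\ell^{-1/2}B^{-7j},\qquad j=1,2 .$$
Its $\ell^2$ distance to the normalized indicator of a box is $O(B^{-1})$.

To a position $x_i$ and a momentum $p_i\in\frac{2\pi}L\mathbb Z$ we attach a line on the ring, an envelope and a packet:
$$X_i(\tau)=x_i+v(p_i)\tau,\qquad\varphi_i(x)=\varphi\big(x-X_i(\tau)\big),\qquad\phi_i=\varphi_i(x)\,e^{ip_ix-i\epsilon(p_i)\tau}.$$
Consider $n$ such lines on a time interval $[0,t]$ with $t=o(L)$. We assume that all pairs of momenta belong to $\mathcal K$.

An *encounter* is a maximal interval of time during which two given lines are at distance at most $2\ell$. The family is *regular* if no encounter contains $0$ or $t$, and if the encounters inside $[0,t]$ are pairwise disjoint. Each pair of lines then has at most one encounter in $[0,t]$, and the two lines cross during it.

Outside the encounters the packets have disjoint supports. For $\zeta\in(\mathbb C^q)^{\otimes n}$, let $\Psi_\tau[\zeta]$ be the state with one particle in each packet, the $i$-th tensor factor being the flavour in $\phi_i$.

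When line $i$ overtakes line $j$, we apply the *gate* $\mathsf P\,\mathsf S(p_i,p_j)$ to the factors $(i,j)$. Let $\mathcal U$ be the time-ordered product of the gates. Such a description, by classical lines and quantum gates, was used as an approximation scheme in [20].

**Proposition 6.1.** *For a regular family,*
$$\big\|e^{-it\widetilde H}\Psi_0[\zeta]-\Psi_t[\mathcal U\zeta]\big\|\le Cn^2B^{-3/2}\,|\zeta| .$$

*Proof —* Let $K=N+\lambda\sum_{|I|\le B}W_I$, built from the operators $W_I$ of the infinite chain. On the ring, $\|\widetilde H-K\|=O(B^{-\infty})$, so we may replace $\widetilde H$ by $K$.

Consider a one- or two-particle vector supported in an interval of length $O(\ell)$. The operator $K$ enlarges its support by at most $B$. By (3.2), it acts on this vector as $h_1$ or $h_2$, up to $O(B^{-\infty})$. It is therefore enough to estimate the errors for $h_1$ and $h_2$ on an interval of length $O(\ell)$.

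*One packet.* Taylor's formula gives
$$\sum_d\hat\epsilon(d)e^{-ipd}F(x-d)=\epsilon(p)F(x)-iv(p)F'(x)+O(\|F''\|_\infty). \tag{6.1}$$
Hence $\|(i\partial_\tau-K)\phi_i\|=O(B^{-14})$.

*Two packets.* Let line $i$ overtake line $j$, so that $p_i>p_j$. Denote by $\Phi_1,\Phi_2,\Phi_3$ the three terms of (4.1) for $(k,p)=(p_i,p_j)$. Set
$$F_1=\varphi_i(x)\varphi_j(y),\qquad F_2=\varphi_j(x)\varphi_i(y),\qquad\Phi=e^{-iE\tau}\big[F_1(\Phi_1+\Phi_3)+F_2\Phi_2\big].$$
With $F_3=F_1$, the stationary equation yields
$$e^{iE\tau}(i\partial_\tau-h_2)\Phi=\sum_{\mu=1}^3\big(i\partial_\tau F_\mu-[h_2,F_\mu]\big)\Phi_\mu+(F_1-F_2)(h_2-E)\Phi_2 .$$
Put $r=y-x$. The first derivatives of $F_\mu$ are $O(\ell^{-1}B^{-7})$ and the second ones are $O(\ell^{-1}B^{-14})$. We estimate the terms pointwise.

- For $\mu=1,2$, the transport terms cancel by (6.1). What remains is the Taylor remainder, together with the effect of $w$ and of the constraint $x'<y'$. This is $O(\ell^{-1}B^{-14})+O(\ell^{-1}B^{-7}r^{-\infty})$.
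- For $\mu=3$, the bound on $\chi$ and the rapid off-diagonal decay of (3.4) give $O(\ell^{-1}B^{-7}/r)$.
- In the last term, $F_1-F_2=O(\ell^{-1}B^{-7}r)$ and $(h_2-E)\Phi_2=O(r^{-\infty})$.

The sum is $O\big(\ell^{-1}(B^{-14}+B^{-7}/r)\big)$. Summing its square over an interval of length $O(\ell)$ in each variable, we get
$$\|(i\partial_\tau-K)\Phi\|=O\big(B^{-14}+\ell^{-1/2}B^{-7}\big)=O(B^{-23/2}).$$

At all times $\|F_1\Phi_3\|=O(\ell^{-1/2})$. On $x<y$, the function $F_2$ vanishes at the beginning of the encounter, and $F_1$ vanishes at its end. So, up to $O(\ell^{-1/2})$, $\Phi$ begins as the product of the two packets. It ends as the same product with the gate applied. The factor $\mathsf P$ converts the spatial order of the flavours back to the order of the labels.

*All the packets.* By (3.2), $K$ obeys the Leibniz rule on products of vectors whose supports are more than $2B$ apart. Outside the encounters, we take the product of the packets as an approximate solution. During an encounter, we replace the two packets concerned by $\Phi$. Regularity keeps every other packet at a distance at least $\ell$ from the rest.

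The single packets have norm at most one, and the gates are unitary. The approximate solution therefore satisfies the Schrödinger equation up to $O(nB^{-23/2})|\zeta|$. It also has at most $n^2$ jumps, each of size $O(B^{-9/2})|\zeta|$. Duhamel's formula and $t\le B^{10}$ conclude the proof. ∎

## 7 Asymptotic behaviour of the structure factor

We treat the two theorems together. Let $\Lambda=\rho$ in the setting of theorem 2.1, and $\Lambda=\Gamma$ in that of theorem 2.2. Fix $s\ge0$ and put $t=s/\Lambda$. By (5.1), $t=O(L/\sqrt\beta)$.

Let $k_L$ be a point of $\frac{2\pi}L\mathbb Z$ nearest to $k$. For $u\in\mathbb C^q$, set
$$Y_u=L^{-1/2}\sum_xe^{ik_Lx}\,|u\rangle\langle0|_x .$$
For any operator of the form $Y=\sum_xf(x)|u\rangle\langle0|_x$, the Cauchy–Schwarz inequality gives
$$Y^*Y\le\|f\|_2^2\,|u|^2\,(N+1). \tag{7.1}$$
Until section 7.3 we take $|u|=1$ and study
$$\mathcal T=e^{it\widetilde H}\,Y_u^*\,e^{-it\widetilde H}\,Y_u .$$
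By (7.1), $\|M^{-1/2}\mathcal TM^{-1/2}\|\le2$. Proposition 5.1 then gives $\varpi(\mathcal T)=\sigma(\mathcal T)+o(1)$.

### 7.1 Reduction to a classical average

Draw a configuration of $n$ particles from $\sigma$, and start a line from the left end of each occupied box. Add one more line, the *probe*, with momentum $k_L$ and starting from an independent, uniformly chosen box. Let $\mathcal E$ be the event that all thermal momenta lie within $\beta^{-2/5}$ of $k_0$ and that the $n+1$ lines form a regular family.

Up to $O(B\mathfrak z^2)=O(\beta^2/B)$ in total variation, the configuration follows the *Poisson model*. In this model $n$ is Poisson with mean $B\mathfrak z\sim\beta$, the boxes are independent and uniform, and the momenta are independent with weights proportional to $e^{-\beta\epsilon(p)}$.

**Lemma 7.1.** $\mathbb P(\mathcal E^c)=O(\beta^{-\infty})$.

*Proof —* We work in the Poisson model.

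- A given momentum leaves the allowed window with probability $O(e^{-c'\beta^{1/5}})$, for some $c'>0$.
- Inside the window, $v'$ is bounded below. So a given pair has relative velocity less than $B^{-1/2}$ with probability $O(\sqrt{\beta/B})$.
- A given pair is within distance $2\ell$ at time $0$ or $t$ with probability $O(1/B)$.

Finally, take two distinct pairs. The second contains a line that is not in the first, and we condition on everything except the starting point of this line. If the first pair has relative velocity at least $B^{-1/2}$, its encounter lasts at most $4\ell B^{1/2}$. An overlap of the two encounters then confines that starting point to an arc of length $O(\ell B^{1/2})$. This has probability $O(B^{-1/2})$.

A union bound over these events costs only a power of $\beta$. ∎

On $\mathcal E$, let $\mathcal U$ and $\mathcal U^+$ be the products of gates without and with the probe. Define
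$$\mathcal R=q^{-n}\sum_{\mathbf a}\big\langle u\otimes\mathcal U\mathbf a,\ \mathcal U^+(u\otimes\mathbf a)\big\rangle=q^{-n}\operatorname{tr}\big[(|u\rangle\langle u|\otimes\mathcal U^*)\,\mathcal U^+\big], \tag{7.2}$$
where $\mathbf a$ runs through the product basis of $(\mathbb C^q)^{\otimes n}$. Clearly $|\mathcal R|\le1$.

**Lemma 7.2.** $\sigma(\mathcal T)=e^{-it\epsilon(k_L)}\,\mathbb E[\mathbf 1_{\mathcal E}\mathcal R]+o(1)$.

*Proof —* Fix a configuration, with flavours $\mathbf a$ and state vector $\Psi$. Call a box *good* if starting the probe there realizes $\mathcal E$. Let $\eta$ be the fraction of boxes that are not good.

Suppose first that $\eta<1$, so that the thermal lines form a regular family. We smooth the envelopes and apply proposition 6.1:
$$e^{-it\widetilde H}\Psi=\Psi_t[\mathcal U\mathbf a]+\mathfrak r_1,\qquad\|\mathfrak r_1\|=O(n^2B^{-1}).$$

Next we split $Y_u$ into its $B$ pieces, one for each box. By (7.1), the boxes that are not good contribute to $Y_u\Psi$ a vector of norm at most $\sqrt{(n+1)\eta}$. A good box $b$ contributes $B^{-1/2}$ times a state of $n+1$ packets, to which we apply the same two steps. Thus
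$$e^{-it\widetilde H}Y_u\Psi=\Theta+\mathfrak r_2,\qquad\Theta=B^{-1/2}\sum_{b\text{ good}}\Psi_t^b\big[\mathcal U_b^+(u\otimes\mathbf a)\big],$$
with $\|\mathfrak r_2\|\le C(n+1)^2B^{-1/2}+\sqrt{(n+1)\eta}$. Consequently,
$$\langle\Psi,\mathcal T\Psi\rangle=\langle Y_u\Psi_t[\mathcal U\mathbf a],\Theta\rangle+\langle\mathfrak r_1,Y_u^*\Theta\rangle+\langle Y_ue^{-it\widetilde H}\Psi,\mathfrak r_2\rangle .$$
The vector $\Theta$ has $n+1$ particles and norm at most $B^{1/2}$, so $\|Y_u^*\Theta\|\le\sqrt{(n+1)B}$. By conservation of energy, $\|Y_ue^{-it\widetilde H}\Psi\|^2\le2\langle\Psi,M\Psi\rangle\le C(n+1)$.

In the first term, the packets are disjoint at time $t$. The particle created by $Y_u$ must therefore be paired with the probe. The overlap of the plane wave with the probe packet is $B^{-1/2}e^{-it\epsilon(k_L)}(1+O(B^{-2}))$, and each thermal packet has squared norm $1-O(B^{-2})$. We obtain
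$$\langle\Psi,\mathcal T\Psi\rangle=\frac{e^{-it\epsilon(k_L)}}B\sum_{b\text{ good}}\big\langle u\otimes\mathcal U\mathbf a,\ \mathcal U_b^+(u\otimes\mathbf a)\big\rangle+O\big((n+1)^3B^{-1/2}+(n+1)\sqrt\eta\big).$$
This also holds for $\eta=1$, because $|\langle\Psi,\mathcal T\Psi\rangle|\le C(n+1)$.

We now average over the configuration. The moments of $n$ grow polynomially in $\beta$, and $\mathbb E\eta=\mathbb P(\mathcal E^c)$. The error tends to zero by lemma 7.1 and the Cauchy–Schwarz inequality. ∎

### 7.2 Computation of the average

**Lemma 7.3.** *As $\beta\to\infty$, $\mathbb E[\mathbf 1_{\mathcal E}\mathcal R]$ tends to $\int e^{-is\omega}\nu(d\omega)$, uniformly in $u$. Here $\nu=\mathcal C_{z(k)}$ in the setting of theorem 2.1, and $\nu=\nu_{q,\xi}$ in that of theorem 2.2.*

*Proof —* We first remove the distant particles. Let $v_*$ bound all the speeds on $\mathcal E$, and let $x_0$ be the starting point of the probe. Consider the cone $\operatorname{dist}(x,x_0)\le v_*\tau$, and place each gate at the crossing point of its two lines.

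A line that has entered the cone never leaves it. Hence a gate outside the cone shares no line with any earlier gate inside it, and the two commute. We may therefore write
$$\mathcal U=\mathcal U_{\rm in}\,\mathcal U_{\rm out},\qquad\mathcal U^+=\mathcal U_{\rm in}^+\,\mathcal U_{\rm out},$$
with the same factor $\mathcal U_{\rm out}$, which does not act on the probe. This factor cancels in the trace (7.2). So $\mathcal R$ is unchanged if we delete all the particles that start farther than $2v_*t$ from $x_0$.

Let $n'$ be the number of remaining thermal particles. Since $t=o(L)$, we can regard them as moving on the real line. As $\mathcal R$ is bounded, we may use the Poisson model.

Let $N_+$ be the number of lines that the probe overtakes, and $N_-$ the number of lines that overtake it. These are independent Poisson variables, with means
$$\rho t\;\mathbb E\big(v(k_L)-v(p)\big)_\pm+o(1), \tag{7.3}$$
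where $p$ is a thermal momentum.

*The moving quasi-particle.* Here $\rho t=s$, and we take $v_*=\max|v|$. Then $n'$ has a bounded mean. Two thermal lines can cross only if they start within $O(\beta^{-2/5}t)$ of each other. So, with probability tending to one, the remaining thermal lines do not cross.

In that case $\mathcal U=1$, and each gate in $\mathcal U^+$ couples the probe to a different particle. We take the normalized trace over that particle. By Schur's lemma the result is the scalar $q^{-2}\operatorname{tr}(\mathsf P\mathsf S)$, which equals $\mathfrak s(k)+o(1)$ by continuity of $\mathsf S$.

By (7.3), $N_++N_-$ converges to a Poisson variable with mean $s|v(k)|$. The limit is therefore
$$\exp\big[-s|v(k)|\,(1-\mathfrak s(k))\big]=e^{-sz(k)} .$$

*The bottom of the band.* Here $\rho t=O(\sqrt\beta)$, and we can take $v_*=C\beta^{-2/5}$. Then $n'$ is Poisson with mean $O(\beta^{1/10})$. By (4.2), each gate equals $-\mathsf P+O(\beta^{-2/5})$. There are $O((n'+1)^2)$ gates, all unitary. Replacing them by $-\mathsf P$ thus changes the expectation by $O(\beta^{1/5-2/5})$.

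With these gates, the flavours read from left to right do not change in time. The signs due to crossings between thermal lines cancel between $\mathcal U$ and $\mathcal U^+$. The rank of the probe among the lines changes by $N_+-N_-$. Writing $j=|N_+-N_-|$, we get
$$\mathcal R=(-1)^{N_++N_-}\,q^{-j}\sum_{a_1,\dots,a_j}\big\langle a_1\otimes\dots\otimes a_j\otimes u,\ u\otimes a_1\otimes\dots\otimes a_j\big\rangle=(-1/q)^j .$$
This is the counting rule of the classical model [5, 6].

The variable $\sqrt{m\beta}\,v(p)$ converges, with all its moments, to a standard Gaussian $y$. Moreover $\sqrt{m\beta}\,v(k_L)\to\xi$. By (5.1), the means (7.3) tend to $s\,\mathbb E(\xi-y)_\pm$. The sum of these limits is $sa(\xi)$ and their difference is $s\xi$. Hence
$$\mathbb E\,e^{i\theta(N_+-N_-)}\longrightarrow\exp\big[-s\big(a(\xi)(1-\cos\theta)-i\xi\sin\theta\big)\big].$$
For $q=1$ we take $\theta=\pi$. For $q\ge2$ we integrate against the Poisson kernel, using
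$$(-1/q)^{|l|}=\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,\frac{q^2-1}{q^2+2q\cos\theta+1}\,e^{il\theta},\qquad l\in\mathbb Z .\qquad∎$$

### 7.3 Proof of theorems 2.1 and 2.2

We equip the operators on the ring with the scalar product $\varpi(X^*X')$, and write $\|\cdot\|_\varpi$ for the norm. The map $\mathcal L=\operatorname{ad}\widetilde H$ is self-adjoint for this product. Let $\mu_X$ be the spectral measure of $(\mathcal L-\epsilon(k_L))/\Lambda$ in the vector $X$.

The Fourier transform of $\mu_{Y_u}$ at $s\ge0$ is $e^{it\epsilon(k_L)}\varpi(\mathcal T)$. Its values at negative $s$ follow by complex conjugation. By lemmas 7.2 and 7.3, $\mu_{Y_u}-|u|^2\nu$ tends to zero on $C_c(\mathbb R)$, uniformly for bounded $u$. It remains to pass to the observable $A$, and then to the infinite chain.

*General observables.* Put
$$X=L^{-1/2}\sum_xe^{ik_Lx}\,\big(U^*A_xU-\varpi(U^*AU)\big).$$
Define $u$ by $\Pi_1X\Omega=Y_u\Omega$. Then $|u|^2=Z_A(k_L)+o(1)$. By (A.1), $\|X\|_\varpi$ is bounded.

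Take a smooth function $g_1$, supported in $(\frac12,\frac32)$ and equal to $1$ on $[\frac34,\frac54]$. The operator $O=g_1(\mathcal L)\big(U^*AU-|u\rangle\langle0|_0\big)$ is almost local, uniformly in $\beta$. Since $g_1(0)=0$, it has zero mean both in $\varpi$ and in $\Omega$. We have
$$\|g_1(\mathcal L)(X-Y_u)\|_\varpi^2=\sum_xe^{-ik_Lx}\,\varpi(O_x^*O_0). \tag{7.4}$$

Apply (A.1) to approximations of $UOU^*$ whose radius is a small multiple of $|x|$. This shows that the terms of (7.4) are $O(|x|^{-\infty})$, uniformly in $\beta$. Furthermore $\varpi(n_x)\le2\varpi(M)/L\to0$, so $\varpi$ converges locally to the empty state. Up to $o(1)$, the sum (7.4) thus equals its value in $\Omega$, which is
$$\|g_1(\widetilde H)(X-Y_u)\Omega\|^2 .$$
This vanishes. Indeed, the only spectrum of $\widetilde H$ in the support of $g_1$ is the one-particle band, and $\Pi_1(X-Y_u)\Omega=0$.

Let $F\in C_c(\mathbb R)$. For large $\beta$, the function $F((\,\cdot-\epsilon(k_L))/\Lambda)$ is supported in $[\frac34,\frac54]$. Therefore
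$$\Big|\int F\,d\mu_X-\int F\,d\mu_{Y_u}\Big|\le\|F\|_\infty\,\|g_1(\mathcal L)(X-Y_u)\|_\varpi\,\big(\|X\|_\varpi+\|Y_u\|_\varpi\big)\longrightarrow0 .$$

*The infinite chain.* Combine (L1), with $r$ a small multiple of $|x|$, and (A.1). On every ring and on the infinite chain, this gives
$$|\langle A_x^*(t);A_0\rangle|\le Ce^{-c'|x|}\qquad\text{for }|x|\ge C(1+|t|). \tag{7.5}$$
So the series defining $G_\beta$ converges. As a limit of the corresponding functions on rings, $G_\beta(k,\cdot)$ is positive definite. In particular $|G_\beta(k,t)|\le G_\beta(k,0)\le C$ for all $k$ and $t$.

We return to our values of $L$ and $t=o(L)$. When $|x|$ is less than a small multiple of $L$, (L1) and (A.2) show that the correlations on the ring and on the infinite chain differ by $O(e^{-c'L})$. For the other $x$ we use (7.5). Hence
$$G_\beta(k_L,t)=\varpi\big(X^*e^{-it\mathcal L}X\big)+o(1).$$

By (7.5), $G_\beta(\cdot,t)$ lies within $o(1)$ of a bounded trigonometric polynomial of degree $O(t+\beta)$. Bernstein's inequality then gives
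$$|G_\beta(k,t)-G_\beta(k_L,t)|\le C(t+\beta)/L+o(1)=o(1).$$
Likewise, $t\,|\epsilon(k)-\epsilon(k_L)|\to0$.

The rescaled structure factor and $\mu_X$ thus have bounded masses, and the difference of their Fourier transforms tends to zero pointwise. By dominated convergence, the difference of the two measures tends to zero on $C_c^\infty(\mathbb R)$, and hence on $C_c(\mathbb R)$. Both theorems follow. ∎

## 8 Conclusion

We have obtained the limiting thermal line shape of the quasi-particle in weakly coupled gapped chains, without any integrability assumption. For a moving quasi-particle, the line is a Lorentzian determined by the forward scattering amplitude. At the bottom of the band, and in the absence of a resonance, the semiclassical theory is asymptotically exact.

The proof rests on a feature of one dimension. During one lifetime, the light cone contains only a power of $1/T$ particles, whereas their spacing is exponentially large.

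Several questions remain open. One is the extension to chains that are not close to a product Hamiltonian. Others are the line shape at a threshold resonance and at the top of the band. It would also be interesting to find the time scale on which the algebraic tail for $q\ge2$ is eventually cut off.

## Appendix A. Estimates from the cluster expansion

Here $\langle\cdot\rangle_L$ is the Gibbs state of $H$ on $\mathbb Z_L$, and $\mathfrak p_L=L^{-1}\log\operatorname{tr}e^{-\beta H}$.

**Lemma A.1.** *Let $\lambda$ be small and $\beta$ large. Let $A$ and $A'$ act on intervals $I$ and $I'$, and let $L'\ge L$. Then*
$$|\langle A;A'\rangle_L|\le\|A\|\,\|A'\|\,e^{C(|I|+|I'|)-\operatorname{dist}(I,I')}, \tag{A.1}$$
$$|\langle A\rangle_L-\langle A\rangle_{L'}|\le\|A\|\,e^{C|I|-L/2}, \tag{A.2}$$
$$|\mathfrak p_L-\mathfrak p_{L'}|\le C\beta\,e^{-L/2}. \tag{A.3}$$

*Proof —* These bounds come from the usual space-time polymer expansion [21, 22, 23]. We recall it because the uniformity in $\beta$ matters.

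Write $\beta=R\tau$, with $R\ge3$ an integer and $\tau\in[\tau_0,2\tau_0]$. For a set $\mathcal B$ of bonds, put
$$T_{\mathcal B}=\sum_{\mathcal B'\subset\mathcal B}(-1)^{|\mathcal B\setminus\mathcal B'|}\exp\Big[-\tau\Big(N+\lambda\sum_{b\in\mathcal B'}V_b\Big)\Big].$$
Then $e^{-\tau H}=\sum_{\mathcal B}T_{\mathcal B}$, and the Dyson series gives $\|T_{\mathcal B}\|\le(e^{\tau\lambda\|V\|}-1)^{|\mathcal B|}$.

On a site that $\mathcal B$ does not touch, $T_{\mathcal B}$ acts as $|0\rangle\langle0|+e^{-\tau}n_x$. Expanding these factors, we obtain
$$e^{-\tau H}=\sum_{D\subset\mathbb Z_L}\widehat T_D\otimes\bigotimes_{x\notin D}|0\rangle\langle0|_x .$$
Here $\widehat T_D$ acts on $D$ and factorizes over its connected components. It satisfies $\|\widehat T_D\|\le\eta^{|D|}$, where $\eta$ is as small as we wish if $\tau_0$ is large and then $\lambda$ is small.

The trace of the product of the $R$ slices is a sum over subsets of $\mathbb Z_L\times\mathbb Z_R$. The rank-one projections make each term factorize over the connected components of the subset. A component $\mathcal Y$ has weight at most $((q+1)\eta)^{|\mathcal Y|}$ in modulus.

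For small $\eta$, the Kotecký–Preiss theorem [24] expresses the logarithm of the trace as a sum over clusters of such components. The clusters that contain a given point and have size at least $d$ contribute at most $e^{-d}$ in absolute value. Those of size less than $L/2$ are the same on both rings. This proves (A.3).

For (A.1), we may assume that $I$ and $I'$ are disjoint. We expand $\operatorname{tr}[(1+zA)(1+z'A')e^{-\beta H}]$ in the same way. In the terms containing $A$, we add $I\times\{1,R\}$ to the subset before taking its components, and similarly for $A'$. The expansion converges as before if $|z|\,\|A\|\le e^{-C|I|}$ and $|z'|\,\|A'\|\le e^{-C|I'|}$.

Only the clusters containing $I\times\{1\}$ depend on $z$, and only those containing $I'\times\{1\}$ depend on $z'$. Cauchy's estimate for $\partial_z\partial_{z'}$ of the logarithm gives (A.1). Cauchy's estimate for $\partial_z$, applied to the difference between the two rings, gives (A.2). ∎

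## Appendix B. The Heisenberg ladder is non-resonant

Let $|0\rangle$ be the singlet of a rung, let $|1\rangle,|2\rangle,|3\rangle$ be its Cartesian triplet states, and let $\mathbf L$ be its total spin. The rung Hamiltonian is $n_x$ up to a constant, and
$$V=\tfrac12\sum_{a=1}^3\Big[L^a\otimes L^a+\big(|a\rangle\langle0|+|0\rangle\langle a|\big)^{\otimes2}\Big].$$
Thus $\gamma=\frac12$ and $\alpha=\pi$. Reflection symmetry gives $k_0=\pi$.

The matrix $\mathsf V$ equals $-1$, $-\frac12$ and $\frac12$ in the channels of total spin $0$, $1$ and $2$. At $(k_0,k_0)$, the matrix $J_0$ is scalar in each channel, and by (4.7) it is non-zero for spins $1$ and $2$. The singlet channel is resonant at first order, as was noticed in [5]. We therefore compute the next order.

We have $\mathcal V_{\pm1}=0$ and $\mathcal V_2=\frac12\sum_xb_x^*$, where $b_x^*=\sum_a|a,a\rangle\langle0,0|_{x,x+1}$. By proposition 3.1, the term of order $\lambda^2$ in $\widetilde H$ is $\frac18\sum_{x,y}[b_x^*,b_y]$, up to a constant.

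- The terms $y=x$ equal $\frac38\big[\Pi^{\rm s}_{x,x+1}-(1-n_x)(1-n_{x+1})\big]$, where $\Pi^{\rm s}$ projects on the singlet formed by two triplets. They shift the one-particle energy and produce no interaction in the singlet channel.
- The terms $y=x\pm1$ move a particle over an empty site, with amplitude $-\frac18$. They also move an adjacent singlet pair by one site, with amplitude $\frac38$.

In the singlet channel, at $P=\pi$ and $\kappa=0$, equation (4.4) therefore reads
$$f(r)=\mathbf 1_{r=1}-\frac\lambda4\big[2\psi(r)-\psi(r+2)-\psi(r-2)\big]-\frac{3\lambda}4\,\mathbf 1_{r=1}+O(\lambda^2).$$
Here $\psi(1)=1$ and $\psi(0)=\psi(-1)=0$, and the remainder is measured in the weighted norm of section 4.

At order zero, $f=\mathbf 1_{r=1}$ and $\psi(r)=1$ for all $r\ge1$. One iteration gives
$$f=(1-\lambda)\,\mathbf 1_{r=1}-\tfrac\lambda4\,\mathbf 1_{r=2}+O(\lambda^2),\qquad J_0=1-\sum_rf(r)=\tfrac54\lambda+O(\lambda^2).$$
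So $J_0$ is invertible for all small $\lambda>0$, and the ladder is non-resonant.

## References

[1] A. R. Its, A. G. Izergin, V. E. Korepin, G. G. Varzugin, Physica D **54** (1992) 351.

[2] A. R. Its, A. G. Izergin, V. E. Korepin, N. A. Slavnov, Phys. Rev. Lett. **70** (1993) 1704.

[3] F. Göhmann, K. K. Kozlowski, M. D. Minin, arXiv:2608.16727.

[4] S. Sachdev, A. P. Young, *Low temperature relaxational dynamics of the Ising chain in a transverse field*, Phys. Rev. Lett. **78** (1997) 2220.

[5] K. Damle, S. Sachdev, *Spin dynamics and transport in gapped one-dimensional Heisenberg antiferromagnets at nonzero temperatures*, Phys. Rev. B **57** (1998) 8307.

[6] Á. Rapp, G. Zaránd, Phys. Rev. B **74** (2006) 014433; *Universal diffusive decay of correlations in gapped one-dimensional systems*, arXiv:0806.4107.

[7] K. Damle, S. Sachdev, Phys. Rev. Lett. **95** (2005) 187201.

[8] F. H. L. Essler, R. M. Konik, arXiv:0711.2524 and arXiv:0907.0779.

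[9] A. J. A. James, F. H. L. Essler, R. M. Konik, arXiv:0810.0828.

[10] W. D. Goetze, U. Karahasanovic, F. H. L. Essler, arXiv:1005.0492.

[11] Z. Bajnok, R. A. Janik, arXiv:2611.06473.

[12] D. A. Yarotsky, arXiv:math-ph/0411042.

[13] S. Bachmann, W. Dybalski, P. Naaijkens, arXiv:1412.2970.

[14] Y. Chiba, Phys. Rev. B **109** (2024) 035123.

[15] E. H. Lieb, D. W. Robinson, Commun. Math. Phys. **28** (1972) 251.

[16] S. Bachmann, S. Michalakis, B. Nachtergaele, R. Sims, Commun. Math. Phys. **309** (2012) 835.

[17] B. Nachtergaele, R. Sims, A. Young, J. Math. Phys. **60** (2019) 061101.

[18] M. B. Hastings, X.-G. Wen, Phys. Rev. B **72** (2005) 045141.

[19] S. Bravyi, M. B. Hastings, Commun. Math. Phys. **307** (2011) 609.

[20] C. P. Moca, M. Kormos, G. Zaránd, Phys. Rev. Lett. **119** (2017) 100603.

[21] C. Borgs, R. Kotecký, D. Ueltschi, Commun. Math. Phys. **181** (1996) 409.

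[22] N. Datta, R. Fernández, J. Fröhlich, J. Stat. Phys. **84** (1996) 455.

[23] D. A. Yarotsky, Commun. Math. Phys. **261** (2006) 799.

[24] R. Kotecký, D. Preiss, Commun. Math. Phys. **103** (1986) 491.
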